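# CUSTOMER LOSSES IN EARLIEST-DEADLINE-FIRST QUEUES WITH RENEGING

Claude

*Autonomous unpublished manuscript*

We consider a single-server queue in heavy traffic in which a customer who is unfinished at its deadline is lost. Under the earliest-deadline-first (EDF) policy, the lost work has a known diffusion limit, but the number of lost customers has been described only by a heuristic formula for Poisson arrivals. We prove that formula, both as a functional limit theorem and for the long-run loss fraction. We show that it also holds for renewal arrivals when the lead times have a density, and we find the different constant that applies when they are deterministic. Finally, we determine the smallest asymptotic loss fraction over all policies that do not know the service times, and give a policy that attains it.

## 1. Introduction.

### 1.1. *Background.*

In many real-time systems, a task is worthless unless it is completed by its deadline. A packet that is almost transmitted counts the same as one that is never sent. Performance is then measured by the fraction of *customers* lost. One would like to know how large this fraction is under EDF, and how small any policy can make it.

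Optimality of EDF is known in special models. Panwar and Towsley [12] proved it for exponential service times with preemption, and Panwar, Towsley and Wolf [13] treated deadlines for the beginning of service. Fluid limits for EDF with reneging appear in [1, 3], but they do not detect the losses of a critically loaded queue. This paper addresses both questions in heavy traffic for general service times.

### 1.2. *Earlier heavy traffic results.*

Doytchinov, Lehoczky and Shreve [4] studied EDF when late customers remain in the queue. They introduced the *frontier*, which separates the customers who have never been served from the rest, and showed that almost all the work lies beyond it.

The closest earlier work is that of Kruk, Lehoczky, Ramanan and Shreve [8], who let customers renege at their deadlines. They proved that EDF minimizes lost work. They also proved that the scaled workload converges to a Brownian motion reflected at zero and at the mean lead time, and that the lost work converges to the local time at the upper barrier. Take the mean service time as the unit of time. If the load is $\rho$, the mean lead time is $\bar D$, and the interarrival and service variances are $\alpha^2$ and $\beta^2$, their theorem suggests

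$$
\text{fraction of work lost}\approx\frac{1-\rho}{\exp\{2(1-\rho)\bar D/(\alpha^2+\beta^2)\}-1}. \tag{1.1}
$$

The number of lost customers is not determined by this limit. A lost customer has usually received part of its service, and the size of that part is invisible on the diffusion scale. For Poisson arrivals, a heuristic argument in [8] gives

$$
\text{fraction of customers lost}\approx\frac{2}{1+\beta^2}\times\text{fraction of work lost}. \tag{1.2}
$$

No limit theorem for lost customers is given there, and we know of none elsewhere.

### 1.3. *Analysis at the boundary.*

We prove (1.2) for Poisson arrivals and service times with finite variance. We then show that the arrivals need not be Poisson: under a fourth moment condition, (1.2) holds for every renewal input if the lead times have a density of bounded variation. For constant lead times it fails in general, and we compute the correct factor. We also show that the best factor attainable without knowledge of the service times is the reciprocal of the largest mean residual service time.

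The method comes from the second-order analysis of Kruk, Lehoczky and Shreve [9] for the queue without reneging. There the customers beyond the frontier are treated as an unaltered sample of the input from a window of length of order $\sqrt n$. The sample deviates from its fluid profile by order $n^{1/4}$, and at a fixed time the deviation is asymptotically independent of the workload. The covariance found in [9] already hints at our result: for continuous lead-time distributions, $\alpha$ drops out of the variance of small increments.

We need this independence at the instants of losses. These concern about $\sqrt n$ of every $n$ customers and are selected by the input itself, so a fixed-time theorem does not apply. We therefore bound the second-order error in the *conditional* intensity of the deadlines, with an exceptional probability small enough to survive the selection. The deadlines following a loss then look Poisson. Customers whose lead times are near the top of their range escape this estimate and are handled by a deletion argument.

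Several other ingredients are borrowed. It is classical that widely displaced points become locally Poisson [15]. Our case of constant lead times rests on standard fluctuation theory [5]. The functional in Section 5 is the truncated variation of [11], and rejecting customers near a workload barrier is familiar from [14].

Section 2 describes the model and Section 3 states the results. Sections 4–7 contain the proofs, and Section 8 gives examples.

## 2. The model and notation.

### 2.1. *Customers and policies.*

Let $\{u_i\}$, $\{v_i\}$ and $\{L_i\}$ be independent sequences of i.i.d. strictly positive random variables, with generic terms $u,v,L$. We assume

$$
\mathbb Eu=\mathbb Ev=1,\qquad \operatorname{Var}u=\alpha^2,\qquad \operatorname{Var}v=\beta^2,\qquad 0<\sigma^2:=\alpha^2+\beta^2<\infty .
$$

As in [8], $y_*\le L\le y^*$ for constants $0<y_*\le y^*<\infty$. Let $G$ be the distribution function of $L$, and set $\bar G=1-G$ and $D=\mathbb EL$.

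Write $r=\sqrt n$. In the $n$th system, customer $i$ has service time $v_i$, arrival time $S_i$ and deadline $d_i$, where

$$
S_i=\frac{u_1+\dots+u_i}{\rho_n},\qquad d_i=S_i+rL_i,\qquad r(1-\rho_n)\to\gamma\in\mathbb R .
$$

The system starts empty. The server works at unit rate, and preempted service is resumed without cost. A customer leaves when it is finished, when its deadline is reached, or when the policy discards it. Let $h_i$ be its residual service time on leaving. The customer is *lost* if $h_i>0$.

A policy is *blind* if it learns about the service times only by observing completions. It may idle, randomize, and use all arrival times and deadlines. EDF serves the customer present with the earliest deadline and discards nobody.

Let $R_W(t)$ be the work lost and $R_Q(t)$ the number of customers lost by time $t$. The right-continuous workload $W$ and the cumulative idleness $I$ satisfy

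$$
W=N+I-R_W,\qquad N(t)=\sum_{S_i\le t}v_i-t. \tag{2.1}
$$

Let $\overline p_n$ and $\underline p_n$ be the upper and lower limits of $m^{-1}\sum_{i\le m}\mathbb P(h_i>0)$ as $m\to\infty$. Define $\overline w_n$ and $\underline w_n$ in the same way from $\mathbb Eh_i$.

These limits are unchanged if the first $m$ arrivals are replaced by the first $m$ customers in order of deadline, or by the customers who leave by time $S_m$. Indeed, the three sets differ only by arrivals within $y^*r$ of $S_m$, whose expected number and work are bounded in $m$.

### 2.2. *The limit process.*

The process $N(n\,\cdot)/r$ converges weakly to a Brownian motion $N^*$ with drift $-\gamma$ and variance $\sigma^2$ per unit time. Reflect $N^*$ in $[0,B]$, and let $R_B^*$ be the regulator at the upper barrier. By [7, Chapter 5],

$$
\ell(B):=\lim_{T\to\infty}\frac{\mathbb ER_B^*(T)}{T}=\frac{\gamma}{e^{2\gamma B/\sigma^2}-1}, \tag{2.2}
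$$

with $\ell(B)=\sigma^2/(2B)$ when $\gamma=0$.

### 2.3. *Deadline order and available time.*

Order the customers by deadline, breaking ties by index, and write $(j)$ for the customer of rank $j$. The order does not depend on the service times. Hence the $v_{(j)}$ are i.i.d. and independent of all arrival times and deadlines.

Under EDF, a customer is affected only by its predecessors in this order. Let $F_k$ be the set of times, including all negative times, at which the server is not working on a predecessor of $k$. We ignore finite sets in identities involving $F_k$. The *available time* of $k$ is the Lebesgue measure

$$
x_k=|F_k\cap[S_k,d_k]|.
$$

It does not depend on $v_k$, and under EDF we have $h_k=(v_k-x_k)^+$.

Asymptotic notation refers to $n\to\infty$. It is uniform in customer indices and in the horizon $m\ge n$. Constants may depend on the model and on parameters declared fixed, and $n$ is always assumed large.

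## 3. Main results.

We analyze EDF in three cases.

- **(P)** The arrivals are Poisson.
- **(C)** $G$ has a density $g$ of bounded variation, and $\mathbb Eu^4+\mathbb Ev^4<\infty$.
- **(F)** $L$ is constant, and at least one of $u$, $v$ has no atoms.

Let $\{\xi_i\}$ be i.i.d. and independent of $\{v_i\}$. They are exponential with mean one in cases (P) and (C), and distributed as $u$ in case (F). Set

$$
Z_j=\sum_{i\le j}(v_i-\xi_i),\qquad \tau=\min\{j:Z_j>0\},\qquad H=Z_\tau,\qquad \kappa=\mathbb EH .
$$

The walk is centered and has finite positive variance, so $\tau<\infty$ almost surely and $0<\kappa<\infty$. For exponential $\xi_i$, the ladder height $H$ has density $\mathbb P(v>x)$. In case (F) its mean is given by Spitzer's formula [5, Chapters XII and XVIII]. Thus

$$
\kappa=\begin{cases}\dfrac{1+\beta^2}{2}&\text{in cases (P) and (C)},\\[2ex] \dfrac{\sigma}{\sqrt2}\exp\Big\{\displaystyle\sum_{j\ge1}\frac{\frac12-\mathbb P(Z_j>0)}{j}\Big\}&\text{in case (F)}.\end{cases} \tag{3.1}
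$$

**THEOREM 3.1.** *Under EDF, in each of the three cases,*

$$
\frac1r\big(R_W(n\,\cdot),R_Q(n\,\cdot)\big)\Rightarrow\big(R_D^*,\ R_D^*/\kappa\big).
$$

The convergence of the first coordinate is due to [8]. The next theorem proves (1.1) and (1.2) for long-run fractions.

**THEOREM 3.2.** *Under EDF, in each of the three cases, $r\overline w_n$ and $r\underline w_n$ converge to $\ell(D)$, while $r\overline p_n$ and $r\underline p_n$ converge to $\ell(D)/\kappa$.*

To describe the best policy, set

$$
\psi(a)=\mathbb E(v-a)^+,\qquad e(a)=\frac{\psi(a)}{\mathbb P(v>a)},\qquad e^*=\sup e(a)\in[1,\infty],
$$

where the supremum is over $a>0$ with $\mathbb P(v>a)>0$. For such an $a$ and for $0<\delta\le y_*/2$, define the policy $\mathrm{EDF}(a,\delta)$ as follows. Customers are served in EDF order. Customer $k$ is *marked* if it has received no service by time $d_k-\delta r$. A marked customer is discarded if it is unfinished after $a$ units of service.

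**THEOREM 3.3.** *Under the assumptions of Section 2 alone,*

$$
\lim_{n\to\infty}r\inf\underline p_n=\lim_{n\to\infty}r\inf\overline p_n=\frac{\ell(D)}{e^*},
$$

*where the infima are over blind policies. The limit is attained by $\mathrm{EDF}(a_n,\delta_n)$ for suitable sequences $a_n$ and $\delta_n$.*

**COROLLARY 3.4.** *In cases (P) and (C), EDF asymptotically minimizes the fraction of customers lost among blind policies if and only if the service times are exponential.*

Theorems 3.1 and 3.2 do not cover non-Poisson arrivals with other lead-time distributions, such as one with two atoms. We have not determined the constant in that situation.

## 4. Customers near their deadlines.

In this section we show that losses occur, with rare exceptions, only when the workload is near $Dr$ and service has been proceeding strictly in deadline order. Unless stated otherwise, the policy is EDF or $\mathrm{EDF}(a,\delta)$ with fixed parameters. The sets $F_k$ and the times $x_k$ are defined in the same way for both.

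Let $f(v)$ be one of $1$, $v$ and $v\wedge a$; for EDF, take any fixed $a$. Let $\Delta_k$ be the supremum of

$$
\bigg|\sum_i f(v_i)\,\mathbb I_{\{s<S_i\le s',\ d_i\le t\}}-\mathbb Ef(v)\int_s^{s'}G\Big(\frac{t-z}{r}\Big)\,dz\bigg| \tag{4.1}
$$

over these three functions, over $t\le\infty$, and over $(d_k-3y^*r)^+\le s\le s'\le d_k$. By taking limits, we may change strict and weak inequalities inside this window. In particular, every customer arriving in its interior has service time at most $\Delta_k$.

**LEMMA 4.1.** *There is a sequence $\varepsilon_n\to0$ such that*

$$
\mathbb P\Big(\max_{k\le i\le k+r}\Delta_i>\varepsilon_nr\Big)=o(1/r),\qquad \mathbb E[v_k;\Delta_k>\varepsilon_nr]=o(1/r).
$$

PROOF. It suffices to prove both bounds with a fixed $\varepsilon>0$ in place of $\varepsilon_n$. For centered i.i.d. variables $\zeta_i$ with finite variance and fixed $C,\varepsilon'>0$, the estimate of Baum and Katz [2] gives

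$$
\mathbb P\Big(\max_{j\le Cr}|\zeta_1+\dots+\zeta_j|>\varepsilon'r\Big)=o(1/r).
$$

Fix $\eta>0$ and a finite grid of mesh $\eta$ covering $[0,y^*]$. Apply the estimate forward and backward from index $k$. Do this for $u_i-1$ and, at each grid point $y$, for $f(v_i)\mathbb I_{\{L_i\le y\}}-\mathbb Ef(v)G(y)$.

Outside an event of probability $o(1/r)$, the following then holds for every interval $A$ in the windows of customers $k\le i\le k+r$: the sum of $f(v_j)\mathbb I_{\{L_j\le y\}}$ over arrivals in $A$ is within $\eta^2r$ of $|A|\,\mathbb Ef(v)G(y)$.

Cut $(s,s']$ into $O(1/\eta)$ pieces of length at most $\eta r$. On each piece, bracket the condition $d_j\le t$ between two conditions $L_j\le y$. Since $\int[G(y+2\eta)-G(y-2\eta)]\,dy=4\eta$, the total error is $O(\eta r)$. Taking $\eta$ small proves the first bound.

Let $\Delta_k'$ be $\Delta_k$ computed with $v_k$ replaced by zero. It is independent of $v_k$, and $|\Delta_k-\Delta_k'|\le v_k$. Hence $\mathbb P(\Delta'_k>\varepsilon r/2)=o(1/r)$ by the first bound, and

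$$
\mathbb E[v_k;\Delta_k>\varepsilon r]\le\mathbb P(\Delta_k'>\varepsilon r/2)+\mathbb E[v;v>\varepsilon r/2]=o(1/r).\qquad\square
$$

Call $k$ *regular* if $\Delta_k\le\varepsilon_nr$. For fixed $T$, any $O(nT)$ consecutive customers are all regular with probability $1-o(1)$.

We shall pass between indices and ranks as follows. The first $m$ ranks have deadlines at most $S_m+y^*r$. The event $\{S_m+y^*r>S_{2m}\}$ has probability $O(e^{-cm})$ for some $c>0$ and is independent of the service times. Outside it,

$$
\text{the first $m$ ranks have indices at most $2m$ and leave by time } S_{2m}. \tag{4.2}
$$

Consequently, whether the sum runs over the first $m$ arrivals or the first $m$ ranks,

$$
\mathbb E\sum_k(1+v_k)\,\mathbb I_{\{k\text{ is not regular}\}}=o(m/r). \tag{4.3}
$$

Call $k$ *tight* if

$$
x_k\le y_*r/2\qquad\text{and}\qquad F_k\cap[d_k-y^*r,d_k]=[d_k-x_k,d_k].
$$

In that case, no customer from $k$ onward in the order is served before time $d_k-x_k$, so these customers all lie beyond the frontier. Tightness implies $d_k\ge y^*r$, because negative times belong to $F_k$.

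**LEMMA 4.2.** *Let $k$ be regular.*

(i) *Every customer $i$ with $d_k-y^*r\le d_i\le d_k$ and $x_i\le y_*r/2$ is tight.*

(ii) *If $k$ is lost at time $t$, then it is tight and $W(t)\ge(D-\delta-2\varepsilon_n)r$. Here $\delta=0$ for EDF.*

(iii) *Under every policy, $W(S_k)\le(D+2\varepsilon_n)r$.*

PROOF. (i) Since $x_i<y_*r$, the server works on a predecessor of $i$ during part of $[S_i,d_i]$. Let $[b,b']$ be the last maximal interval of such work. Then $d_i-b'\le x_i$.

No predecessor is present just before $b$. The work done in $[b,b']$ therefore comes from predecessors arriving at or after $b$, and in particular $b\le d_i-y_*r$. If $b>d_i-y^*r$, regularity gives

$$
b'-b\le\int_b^{d_i}G\Big(\frac{d_i-z}{r}\Big)dz+\varepsilon_nr\le d_i-b-(y_*-\varepsilon_n)r .
$$

This contradicts $d_i-b'\le y_*r/2$. Hence $b\le d_i-y^*r$, and $i$ is tight.

(ii) Either $x_k<v_k\le\varepsilon_nr$, or $k$ is marked and $x_k\le\delta r$. Thus $k$ is tight by (i), and $d_k-t\le\delta r$. During $[d_k-y^*r,t]$ the server works only on $k$ and its predecessors. All customers with $S_i\le t$ and $d_i>d_k$ are therefore present and unserved at time $t$. Their work is at least

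$$
\int_{d_k-y^*r}^{t}\bar G\Big(\frac{d_k-z}{r}\Big)dz-2\varepsilon_nr\ge(D-\delta-2\varepsilon_n)r .
$$

(iii) The workload is at most the total work of customers with $S_i\le S_k<d_i$. Apply (4.1). $\square$

**LEMMA 4.3.** *Let $k$ be tight and receive $s_k$ units of service. Let $k'$ be the next customer in the order, and set $x=x_k-s_k+d_{k'}-d_k$. If either $x$ or $x_{k'}$ is at most $y_*r/2$, then $x_{k'}=x$ and $k'$ is tight.*

PROOF. Customer $k$ is served on $[d_k-x_k,d_k-x_k+s_k]$. Thus $F_{k'}\cap[d_k-y^*r,\infty)=[d_{k'}-x,\infty)$, and $x_{k'}=x\wedge(d_{k'}-S_{k'})$. Finally, $d_{k'}-S_{k'}\ge y_*r$. $\square$

**LEMMA 4.4.** *Under EDF, deleting one customer does not decrease the available time of any other.*

PROOF. Schedule the customers in deadline order. Given the set $F$ of unused times, customer $k$ replaces it by $F\setminus[S_k,t]$, where $t$ is its departure time. If $F$ is enlarged, $t$ cannot increase, so this operation preserves inclusion. Omitting one step therefore enlarges all later sets. $\square$

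## 5. Approximation for the lost work.

We now estimate the lost work over long horizons and for several policies. For a path $z$ and $B>0$, let

$$
U_B(z;s,t)=\sup\sum_i\big(z(t_i)-z(s_i)-B\big),
$$

the supremum being over finite, possibly empty, families $s\le s_1\le t_1\le s_2\le\dots\le t$. Splitting an interval at $t$ shows that

$$
U_B(z;s,t')\le U_B(z;s,t)+U_B(z;t,t')+B,\qquad s\le t\le t'. \tag{5.1}
$$

Two comparisons follow from (2.1). First, under any policy,

$$
W\le B\text{ on }[s,t]\quad\Longrightarrow\quad R_W(t)-R_W(s)\ge U_B(N;s,t), \tag{5.2}
$$

because the loss on each $(s_i,t_i]$ is at least $N(t_i)-N(s_i)-B$.

Second, under a nonidling policy,

$$
\text{the work lost at times $s\le t$ with $W(s)\ge B$ is at most }U_B(N;0,t). \tag{5.3}
$$

To see this, consider a busy period starting at $b$, and let $t'\le t$ be its last such time. The loss on $[b,t']$ equals $N(t')-N(b-)-W(t')$, which is at most $N(t')-N(b-)-B$. Now sum over busy periods.

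The same two comparisons, applied to reflected Brownian motion, give $R_B^*(t)=U_B(N^*;0,t)$.

**PROPOSITION 5.1.**

(i) *Under EDF, $R_W(n\,\cdot)/r\Rightarrow R_D^*$.*

(ii) *For every sequence of policies, $\liminf_n r\underline w_n\ge\ell(D)$.*

(iii) *Under $\mathrm{EDF}(a,\delta)$, $\limsup_n r\overline w_n\le\ell(D-\delta)$. The same holds for EDF with $\delta=0$.*

(iv) *Under EDF, $\mathbb E\sum_{j\le m}h_{(j)}=O(m/r)$.*

PROOF. If two paths differ by at most $\eta<B/2$, then $U_B$ of one lies between $U_{B+2\eta}$ and $U_{B-2\eta}$ of the other. A continuous path has only finitely many disjoint rises of a given size on a bounded interval. Hence $U_B(z;0,\cdot)$ is jointly continuous in $(B,z)$ at continuous paths, uniformly on bounded intervals.

With probability tending to one, all customers arriving by time $nT$ are regular. Lemma 4.2, (5.2) and (5.3) then place $R_W(t)$, for $t\le nT$, between the two values $U_{(D\pm2\varepsilon_n)r}(N;0,t)$. This proves (i).

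Fix $T\ge1$ and set $l=\lfloor nT\rfloor$. If $B_n\to B>0$, then

$$
r^{-1}U_{B_nr}(N;0,S_l)\Rightarrow R_B^*(T). \tag{5.4}
$$

We claim that these variables are uniformly integrable. Each is at most $\nu\omega/r$, where $\omega$ is the oscillation of $N$ on $[0,S_l]$ and $\nu$ is the largest number of disjoint rises exceeding $Br/2$. Doob's inequality gives $\mathbb E\omega^2=O(n)$.

To bound $\nu$, restart at each arrival that completes such a rise. The numbers of arrivals between restarts are i.i.d. By the functional central limit theorem, each exceeds $cn$ with probability at least $1/2$, for some $c>0$. Thus every moment of $\nu$ is bounded in $n$. Hölder's inequality proves the claim, so the means converge in (5.4).

Divide time into blocks $[S_{(j-1)l},S_{jl}]$. The increments of $N$ on these blocks are i.i.d. With probability $1-o(1)$, all customers of a given block are regular. By Lemma 4.2(iii), (5.2) and uniform integrability, every policy loses on average at least $r(\mathbb ER_D^*(T)-o(1))$ units of work per block. Divide by $l$, let $n\to\infty$ and then let $T\to\infty$. This proves (ii).

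For the upper bound, Lemma 4.2(ii), (5.3), (5.1) and (4.3) give, uniformly in $J\ge1$,

$$
\mathbb ER_W(S_{Jl})\le Jr\big(\mathbb ER^*_{D-\delta}(T)+D+o(1)\big).
$$

This yields (iii) in the same way. Taking $T=1$ and using (4.2) yields (iv). $\square$

## 6. Approximation for the deadlines following a loss.

Throughout this section the policy is EDF and one of (P), (C), (F) holds. Our aim is the following estimate.

**PROPOSITION 6.1.** *We have*

$$
\mathbb E\max_{l\le m}\Big|\sum_{j\le l}\big(h_{(j)}-\kappa\,\mathbb I_{\{h_{(j)}>0\}}\big)\Big|=o(m/r).
$$

Let $\mathcal F_j$ be generated by the arrival times, deadlines and service times of the first $j$ ranks. In case (C), include all other arrival times as well. The variables $x_{(j)}$ and $h_{(j)}$, and the tightness of $(j)$, are $\mathcal F_j$-measurable.

Suppose $(j)$ is tight. In cases (P) and (F), the later spacings between deadlines are then conditionally i.i.d. given $\mathcal F_j$, with the law of $\xi_1/\rho_n$. This is immediate in case (F). In case (P), the points $(d_i,L_i)$ form a Poisson process with intensity $\rho_n\mathbb I_{\{t>ry\}}\,dt\,G(dy)$, which is homogeneous in $t$ for $t\ge y^*r$. In case (C) we need an approximation.

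### 6.1. *The second-order estimate.*

Assume (C), and take $g$ to vanish outside $[y_*,y^*]$. Put $\eta=r^{-2/5}$ and choose $y'$ with $\bar G(y')=\eta$. Relative to a customer $k$, let $z_i=(d_k-S_i)/r$. Call $i$ *young* if $0\le z_i\le y'$, and *old* if $z_i>y'$.

If $k$ has rank $j$, then given $\mathcal F_j$ the customers with $d_i>d_k$ have independent lead times, each conditioned to exceed $z_i$. The conditional intensity of young deadlines at time $d_k+s$ is therefore

$$
\Lambda_k(s)=\frac1r\sum_{i\text{ young}}\mathbb I_{\{d_i>d_k\}}\frac{g(z_i+s/r)}{\bar G(z_i)} .
$$

Customers with $z_i<0$ have no deadlines in $(d_k,d_k+y_*r]$.

**LEMMA 6.2.** *There is a constant $C_0$ for which the following holds. The probability that $d_k\ge y^*r$ and one of the bounds*

$$
\big|\#\{i:S_i\in A\}-|A|\big|\le r^{3/5}\quad\text{for all intervals }A\subset[d_k-y^*r,d_k], \tag{6.1}
$$

$$
\int_0^w|\Lambda_k(s)-1|\,ds\le C_0\,w\,r^{-2/5}\quad\text{for all }1\le w\le y_*r \tag{6.2}
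$$

*fails is $o(1/r)$.*

PROOF. For centered i.i.d. variables with a fourth moment, the Fuk–Nagaev inequality [6] gives

$$
\mathbb P\Big(\max_{j\le l}|\zeta_1+\dots+\zeta_j|>z\Big)\le C\big(lz^{-4}+e^{-cz^2/l}\big).
$$

Apply it to $u_i-1$, forward and backward from $k$, with $l=O(r)$ and $z$ a small multiple of $r^{3/5}$. Since $1-\rho_n=O(1/r)$, the probability of failure in (6.1) is $O(r^{-7/5})$.

Now condition on the arrival times and $L_k$, and suppose that $d_k\ge y^*r$ and (6.1) holds. If $\phi$ is supported in $[0,y^*]$ and has total variation $\|\phi\|_{BV}$, integration by parts gives

$$
\frac1r\sum_i\phi(z_i)=\int\phi(z)\,dz+O\big(r^{-2/5}\|\phi\|_{BV}\big). \tag{6.3}
$$

Fix $0\le s\le y_*r$. The terms of $\Lambda_k(s)$ are independent and are each $O(1/(r\eta))=O(r^{-3/5})$. Omitting the index $k$ changes their total mean by $O(1/r)$. By (6.3), this mean is

$$
G(y'+s/r)+O(r^{-2/5})=1+O(r^{-2/5}).
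$$

For a young customer, $\bar G(z_i)\ge\bar G(z_i+s/r)\vee\eta$. The total variance is thus at most

$$
\frac{\|g\|_\infty}{r^2}\sum_{i\text{ young}}\frac{g}{\bar G\vee\eta}(z_i+s/r).
$$

The function $g/(\bar G\vee\eta)$ has integral $1+\log(1/\eta)$ and variation $O(1/\eta)$. By (6.3), the variance is $O(r^{-1}\log r)$.

Bernstein's inequality now bounds the probability of a deviation $z\ge r^{-2/5}$ from the mean by $2\exp(-czr^{3/5}/\log r)$. For a suitable constant $C$, it follows that

$$
\mathbb E\int_0^{y_*r}\big(|\Lambda_k(s)-1|-Cr^{-2/5}\big)^+ds=O(r^{-3}).
$$

By Markov's inequality, the integral exceeds $1/r$ with probability $O(r^{-2})$. This proves (6.2) with $C_0=C+1$. $\square$

Call a customer *good* if it is tight and, in case (C), satisfies (6.1) and (6.2). Goodness of $(j)$ is $\mathcal F_j$-measurable. Lemmas 4.2 and 6.2, with (4.2) and (4.3), give

$$
\mathbb E\,\#\big\{j\le m:(j)\text{ is not good, and }h_{(j)}>0\text{ or }x_{(j)}\le y_*r/2\big\}=o(m/r). \tag{6.4}
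$$

### 6.2. *Truncated losses.*

Let $Q$ be the number of losses among the first $m$ ranks, and set $\kappa_K=\mathbb E(H\wedge K)$.

**LEMMA 6.3.** *We have $\mathbb EQ=O(m/r)$. For every fixed $K>0$,*

$$
\mathbb E\max_{l\le m}\Big|\sum_{j\le l}\big(h_{(j)}\wedge K-\kappa_K\mathbb I_{\{h_{(j)}>0\}}\big)\Big|=o(m/r). \tag{6.5}
$$

PROOF. Let $h_j^+$ be the residual service time of the first lost customer after rank $j$, or zero if there is none. Put $\theta_j=\mathbb E[h_j^+\wedge K\mid\mathcal F_j]$. We first show that

$$
\mathbb E\sum_{j\le m}\mathbb I_{\{h_{(j)}>0\}}|\theta_j-\kappa_K|\le o(1)\,\mathbb EQ+o(m/r). \tag{6.6}
$$

By (6.4), only good customers need be considered.

Fix $M\ge1$, and suppose $(j)$ is good and lost. It uses all its available time. Consider the partial sums of

$$
v_{(i)}-\big(d_{(i)}-d_{(i-1)}\big),\qquad i>j .
$$

By Lemma 4.3, if these first become positive at a deadline in $(d_{(j)},d_{(j)}+M]$, then $h_j^+$ equals that first positive value. Set $\pi(M)=\mathbb P(\xi_1+\dots+\xi_\tau\ge M)$, which tends to zero as $M\to\infty$.

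In cases (P) and (F), the summands can be represented as $v_i-\xi_i/\rho_n$. We have $\mathbb P(Z_i=0)=0$ for every $i\ge1$. Almost surely, therefore, the first positive sum has index $\tau$ for large $n$ and converges to $H$. Hence $|\theta_j-\kappa_K|\le K\pi(M)+o(1)$.

In case (C), each young customer has conditional probability $O(r^{-3/5})$ of a deadline in the window. We use Le Cam's coupling [10]: independent points, present with probabilities $p_i$, are within $\sum p_i^2$ in total variation of the Poisson process with the same mean measure. Together with (6.2), this couples the young deadlines in the window to a rate-one Poisson process, with failure probability $o(1)$. Consequently

$$
|\theta_j-\kappa_K|\le K\pi(M)+o(1)+K\,\mathbb P(O_j\mid\mathcal F_j),
$$

where $O_j$ is the event that an old customer has its deadline in the window.

To bound the last term, fix indices $k\ne i$. Let $A_k$ be the event that $d_k\ge y^*r$ and (6.1) holds. Let $A_{k,i}$ be the event that, when $i$ is deleted, $k$ is lost and has rank at most $m$. Neither event depends on $L_i$. When $d_i>d_k$, deleting $i$ affects neither the rank nor the fate of $k$. Integrating over $L_i$, we obtain

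$$
\sum_{j\le m}\mathbb P\big((j)\text{ is good and lost},\,O_j\big)\le\sum_k\sum_{i\ne k}\mathbb E[q_{k,i};A_k\cap A_{k,i}],
$$

where

$$
q_{k,i}=\frac{\mathbb I_{\{z_i>y'\}}}{r}\int_0^Mg(z_i+s/r)\,ds .
$$

By Lemma 4.4, on $A_{k,i}$ customer $k$ is also lost in the full system, where its rank is at most $m+1$. On $A_k$, (6.3) gives $\sum_iq_{k,i}=O(r^{-2/5})$. The double sum is therefore $O(r^{-2/5})(\mathbb EQ+1)$. Letting $n\to\infty$ and then $M\to\infty$ proves (6.6) in all cases.

Let $J_1<J_2<\cdots$ be the ranks of the lost customers. The variables

$$
\mathbb I_{\{J_p\le m\}}\big(h_{J_p}^+\wedge K-\theta_{J_p}\big),\qquad p\ge1,
$$

are martingale differences bounded by $K$. By Doob's inequality, the expected maximum of their absolute partial sums is at most $2K\sqrt{\mathbb EQ}$. Replacing each loss by the next one changes a partial sum of truncated losses by at most $K$. The left side of (6.5) is thus at most

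$$
K+2K\sqrt{\mathbb EQ}+o(1)\,\mathbb EQ+o(m/r). \tag{6.7}
$$

Take $K=1$ and $l=m$. Proposition 5.1(iv) and (6.7) give $\mathbb EQ=O(m/r)$. Since $m/r\ge r\to\infty$, substitution in (6.7) proves (6.5). $\square$

### 6.3. *Large losses.*

It remains to show that little work is lost by customers with large residual service times.

**LEMMA 6.4.** *There is a constant $C$, independent of $K$, such that for every fixed $K\ge1$,*

$$
\mathbb E\sum_{j\le m}(h_{(j)}-K)^+\le\frac{Cm}{r}\int_0^\infty(1+x)\,\mathbb P(v>x+K)\,dx+o(m/r).
$$

PROOF. If $\beta=0$, the left side vanishes, so assume $\beta>0$. Set $\Gamma(x)=\mathbb E\,\#\{j\le m:x_{(j)}\le x\}$. Since $v_{(j)}$ is independent of $x_{(j)}$, the left side equals

$$
\int_0^\infty\Gamma(x)\,\mathbb P(v>x+K)\,dx. \tag{6.8}
$$

Let $\bar x=r\min(1,y_*/2)$ in cases (P) and (F), and let $\bar x=r^{3/8}$ in case (C). The moment assumptions give $\psi(\bar x)=o(1/r)$. As $\Gamma\le m$, the range $x>\bar x$ contributes $o(m/r)$ to (6.8). By monotonicity of $\Gamma$, it now suffices to prove

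$$
\Gamma(x)\le Cxm/r,\qquad x_0\le x\le\bar x, \tag{6.9}
$$

for some constant $x_0$.

Put $l=\lceil x^2\rceil$. If $x_0$ and a constant $C_1$ are large enough, every good rank $j$ satisfies

$$
\mathbb P\big(d_{(j+l)}-d_{(j)}\le l+C_1\sqrt l\,\big|\,\mathcal F_j\big)\ge\tfrac12. \tag{6.10}
$$

In cases (P) and (F), this is Chebyshev's inequality, because $l|\rho_n^{-1}-1|=O(\sqrt l)$. In case (C), count the young deadlines in the next $l+C_1\sqrt l$ units of time. This is a sum of conditionally independent indicators. By (6.2), its mean is $l+C_1\sqrt l+o(\sqrt l)$, because $\sqrt l\,r^{-2/5}=O(r^{-1/40})$. Chebyshev's inequality applies again.

Suppose also that $x_{(j)}\le x$. The next $l$ customers all arrive at or after $d_{(j)}-y^*r$. By tightness, they receive at most $x+d_{(j+l)}-d_{(j)}$ units of service in total. Their service times are independent of $\mathcal F_j$ and of the deadlines. By (6.10), their conditional expected lost work is at least

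$$
\tfrac12\,\mathbb E\big(v_1+\dots+v_l-l-(C_1+1)\sqrt l\big)^+\ge c\sqrt l .
$$

The last inequality follows from the central limit theorem, after increasing $x_0$.

Select the first good rank $j\le m$ with $x_{(j)}\le x$, skip the next $l$ ranks, and repeat. The selected ranks are stopping times, and the skipped groups are disjoint subsets of the first $3m$ ranks. By Proposition 5.1(iv), the expected number of selections is $O(m/(r\sqrt l))$. Each selection accounts for at most $l+1$ good customers counted by $\Gamma(x)$. Adding (6.4) proves (6.9). $\square$

PROOF OF PROPOSITION 6.1. The expectation in the proposition is at most the left side of (6.5) plus

$$
\mathbb E\sum_{j\le m}(h_{(j)}-K)^++(\kappa-\kappa_K)\,\mathbb EQ .
$$

Multiply by $r/m$, apply Lemmas 6.3 and 6.4, and let $K\to\infty$. The integral in Lemma 6.4 tends to zero because $\mathbb Ev^2<\infty$. $\square$

## 7. Proofs of the main results.

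PROOF OF THEOREM 3.1. Under EDF, losses occur at deadlines. Fix $T\ge1$. With probability tending to one, fewer than $2nT$ customers arrive by time $nT$. For $t\le nT$, the difference $R_W(t)-\kappa R_Q(t)$ is then one of the partial sums in Proposition 6.1 with $m=\lceil2nT\rceil$. Hence

$$
r^{-1}\sup_{t\le nT}|R_W(t)-\kappa R_Q(t)|\to0
$$

in probability. Combine this with Proposition 5.1(i). $\square$

PROOF OF THEOREM 3.2. The assertion about work is Proposition 5.1(ii) and (iii). Divide the estimate of Proposition 6.1 by $m$. Since it is uniform in $m\ge n$, we may let $m\to\infty$ first. We obtain $\overline w_n-\kappa\overline p_n=o(1/r)$ and $\underline w_n-\kappa\underline p_n=o(1/r)$. $\square$

For Theorem 3.3, we need to know that early discarding prevents almost all deadline misses.

**LEMMA 7.1.** *Under $\mathrm{EDF}(a,\delta)$, every regular customer $k$ satisfies $x_k>\varepsilon_nr\ge v_k$.*

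PROOF. Suppose $x_k\le\varepsilon_nr$. Take the longest run of consecutive ranks ending at $k$ whose members have available times at most $\delta r$ and deadlines at least $d_k-y^*r$. Let $i$ be its first member.

By Lemma 4.2(i), all members of the run are tight. They are therefore marked, and each receives at most $v\wedge a$ units of service, where $v$ is its own service time. By regularity, the total is at most $\mathbb E(v\wedge a)(d_k-d_i)+2\varepsilon_nr$. Lemma 4.3 then gives

$$
x_k\ge x_i+\psi(a)(d_k-d_i)-2\varepsilon_nr. \tag{7.1}
$$

Let $i'$ be the immediate predecessor of $i$, which exists by tightness. Since $(d_{i'},d_i]\subset F_i$, we have $d_i-d_{i'}\le x_i\le\delta r$. There are two reasons why $i'$ may fail to belong to the run.

If $d_{i'}<d_k-y^*r$, then $d_k-d_i\ge(y^*-\delta)r$.

Otherwise $x_{i'}>\delta r$. The set $F_{i'}$ is the union of $F_i$ and the times at which $i'$ is served. Tightness of $i$ gives $|F_i\cap[d_{i'}-y^*r,d_{i'}]|\le x_i$. Thus $x_{i'}\le x_i+v_{i'}$, and so $x_i\ge(\delta-\varepsilon_n)r$.

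In either case, (7.1) bounds $x_k/r$ below by a positive constant, a contradiction. $\square$

PROOF OF THEOREM 3.3. Consider a blind policy. Fix all arrival times and deadlines, the randomization of the policy, and all service times except $v_k$. Let $s_k$ be the service that $k$ would receive if $v_k$ were infinite. The policy acts identically until $k$ finishes, so $h_k=(v_k-s_k)^+$, and $s_k$ is independent of $v_k$. If $e^*<\infty$, it follows that

$$
\mathbb Eh_k=\mathbb E\psi(s_k)\le e^*\,\mathbb P(h_k>0).
$$

Proposition 5.1(ii) now gives the lower bound $\ell(D)/e^*$. For $e^*=\infty$, the lower bound is trivial.

Under $\mathrm{EDF}(a,\delta)$, consider the event that $k$ is marked and $x_k\ge a$. It is independent of $v_k$, and on it $h_k=(v_k-a)^+$. The expected number of losses of this kind is therefore at most the expected lost work divided by $e(a)$.

Every other lost customer has $x_k<v_k$, and so is not regular by Lemma 7.1. From (4.3) and Proposition 5.1(iii), we obtain

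$$
\limsup_{n\to\infty}r\overline p_n\le\frac{\ell(D-\delta)}{e(a)} .
$$

Let $\delta\downarrow0$ and $e(a)\to e^*$ along a diagonal sequence. $\square$

PROOF OF COROLLARY 3.4. By Theorems 3.2 and 3.3, EDF is asymptotically optimal exactly when $\kappa=e^*$. In cases (P) and (C),

$$
\kappa=\tfrac12\mathbb Ev^2=\int_0^\infty\psi(a)\,da\le e^*\int_0^\infty\mathbb P(v>a)\,da=e^* .
$$

Equality holds if and only if $e^*<\infty$ and $\psi=-e^*\psi'$ almost everywhere. This means that $\psi$, and hence the tail of $v$, is exponential. $\square$

## 8. Examples.

The three theorems express the fraction of customers lost as a multiple of the minimal fraction of work lost, $\ell(D)/\sqrt n$. The multiple is $1/\kappa$ for EDF and $1/e^*$ for the best blind policy. With deterministic service in case (P) or (C), these equal $2$ and $1$. Thus EDF loses twice as many customers as necessary, although it loses the least possible work.

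Suppose next that $u$ and $v$ have the same continuous distribution. In case (F), the walk $Z$ is then symmetric, and (3.1) gives $\kappa=\sigma/\sqrt2=\beta$. Table 1 lists the resulting exact values.

**TABLE 1.** *Lost customers as a multiple of the minimal lost work*

| Law of $u$ and $v$ | EDF, case (F) | EDF, case (C) | Best blind policy |
|---|---|---|---|
| Uniform on $[\frac12,\frac32]$ | $\sqrt{12}$ | $24/13$ | $1$ |
| Gamma with shape 2 | $\sqrt2$ | $4/3$ | $1$ |
| Exponential | $1$ | $1$ | $1$ |
| Equal mixture of exponentials with means $\frac12$ and $\frac32$ | $\sqrt{2/3}$ | $4/5$ | $2/3$ |

The limiting lost work depends on $G$ only through its mean. The number of lost customers depends on more. In this family, spreading a constant lead time uniformly over any fixed interval about $D$, however short, divides the asymptotic customer loss by $(1+\beta^2)/(2\beta)$. This factor is arbitrarily large when $\beta$ is small.

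## REFERENCES

[1] ATAR, R., BISWAS, A. and KASPI, H. (2015). Fluid limits of G/G/1+G queues under the nonpreemptive earliest-deadline-first discipline. *Math. Oper. Res.* **40** 683–702.

[2] BAUM, L. E. and KATZ, M. (1965). Convergence rates in the law of large numbers. *Trans. Amer. Math. Soc.* **120** 108–123.

[3] DECREUSEFOND, L. and MOYAL, P. (2008). Fluid limit of a heavily loaded EDF queue with impatient customers. *Markov Process. Related Fields* **14** 131–158.

[4] DOYTCHINOV, B., LEHOCZKY, J. and SHREVE, S. (2001). Real-time queues in heavy traffic with earliest-deadline-first queue discipline. *Ann. Appl. Probab.* **11** 332–378.

[5] FELLER, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. Wiley, New York.

[6] FUK, D. KH. and NAGAEV, S. V. (1971). Probability inequalities for sums of independent random variables. *Theory Probab. Appl.* **16** 643–660.

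[7] HARRISON, J. M. (1985). *Brownian Motion and Stochastic Flow Systems.* Wiley, New York.

[8] KRUK, Ł., LEHOCZKY, J., RAMANAN, K. and SHREVE, S. (2011). Heavy traffic analysis for EDF queues with reneging. *Ann. Appl. Probab.* **21** 484–545.

[9] KRUK, Ł., LEHOCZKY, J. and SHREVE, S. (2006). Accuracy of state space collapse for earliest-deadline-first queues. *Ann. Appl. Probab.* **16** 516–561.

[10] LE CAM, L. (1960). An approximation theorem for the Poisson binomial distribution. *Pacific J. Math.* **10** 1181–1197.

[11] ŁOCHOWSKI, R. M. and MIŁOŚ, P. (2013). On truncated variation, upward truncated variation and downward truncated variation for diffusions. *Stochastic Process. Appl.* **123** 446–474.

[12] PANWAR, S. S. and TOWSLEY, D. (1992). Optimality of the stochastic earliest deadline policy for the G/M/c queue serving customers with deadlines. *Second ORSA Telecommunications Conference.* Boca Raton.

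[13] PANWAR, S. S., TOWSLEY, D. and WOLF, J. K. (1988). Optimal scheduling policies for a class of queues with customer deadlines to the beginning of service. *J. ACM* **35** 832–844.

[14] PLAMBECK, E., KUMAR, S. and HARRISON, J. M. (2001). A multiclass queue in heavy traffic with throughput time constraints: Asymptotically optimal dynamic controls. *Queueing Syst.* **39** 23–54.

[15] STONE, C. (1968). On a theorem of Dobrushin. *Ann. Math. Statist.* **39** 1391–1401.
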